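\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\wz}{\tilde}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Z}{\mathbb{Z}}

\title[Locally semicomplete weakly distance-regular digraphs]{A short classification of locally semicomplete weakly distance-regular digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a locally semicomplete digraph, any two vertices with a common in-neighbour or a common out-neighbour are joined by an arc. Yang, Li and Wang determined the commutative weakly distance-regular digraphs that are locally semicomplete but not semicomplete. We give a short, self-contained proof of their theorem. It does not use commutativity, which turns out to follow from the other hypotheses.
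\end{abstract}

\maketitle

\section{Introduction}

Our digraphs are finite and have no loops or multiple arcs. We write $V(\Gamma)$ for the vertex set of a digraph $\Gamma$, and $x\to y$ when $(x,y)$ is an arc. Put
\[
N^+(x)=\{y\mid x\to y\},\quad N^-(x)=\{y\mid y\to x\},\quad N[x]=\{x\}\cup N^+(x)\cup N^-(x).
\]
We call $\Gamma$ \emph{regular of valency $k$} if $|N^+(x)|=|N^-(x)|=k$ for every $x$, and \emph{oriented} if $x\to y$ and $y\to x$ never hold together. It is \emph{semicomplete} if $N[x]=V(\Gamma)$ for every $x$, and \emph{locally semicomplete} if all the sets $N^+(x)$ and $N^-(x)$ induce semicomplete digraphs. A \emph{tournament} is an oriented semicomplete digraph.

Let $K_m$ be the digraph on $m$ vertices with all possible arcs, and let $\Cay(\Z_n,S)$ be the digraph on $\Z_n$ in which $x\to y$ means $y-x\in S$. The \emph{generalized lexicographic product} $\Delta\circ(\Sigma_x)_{x\in V(\Delta)}$ has as vertices the pairs $(x,u)$ with $x\in V(\Delta)$ and $u\in V(\Sigma_x)$. In it, $(x,u)\to(y,v)$ if either $x\to y$ in $\Delta$, or $x=y$ and $u\to v$ in $\Sigma_x$. It is written $\Delta\circ\Sigma$ when every $\Sigma_x$ equals $\Sigma$.

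Let $\Gamma$ be strongly connected, and let $\partial(x,y)$ be the length of a shortest directed path from $x$ to $y$. We call the two-way distance $\wz\partial(x,y)=(\partial(x,y),\partial(y,x))$ the \emph{type} of the pair $(x,y)$, and denote the set of all types by $\wz\partial(\Gamma)$. Following Wang and Suzuki \cite{WS}, $\Gamma$ is \emph{weakly distance-regular} if, for all types $\wz h,\wz i,\wz j$, the \emph{intersection number}
\[
p^{\wz h}_{\wz i,\wz j}(\Gamma)=|\{z\mid \wz\partial(x,z)=\wz i,\ \wz\partial(z,y)=\wz j\}|
\]
is the same for all pairs $(x,y)$ of type $\wz h$. If these numbers are also symmetric in $\wz i$ and $\wz j$, then $\Gamma$ is \emph{commutative}.

The study of locally semicomplete digraphs goes back to Bang-Jensen \cite{BJ}; see \cite{BGGV,Hu} for their general structure. Yang, Li and Wang \cite{YLW} characterized the commutative weakly distance-regular ones. Related problems for semicomplete multipartite digraphs and $s$-quasi-transitive digraphs are treated in \cite{LYW,LY}.

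One of the families in the classification comes from \cite{JJKS}. An \emph{$(r,2)$-team tournament} is an orientation of the complete multipartite graph with $r$ parts of size $2$. It is \emph{doubly regular} if it is regular and its adjacency matrix $A$ satisfies
\[
A^2=\alpha A+\beta A^t+\gamma(J-I-A-A^t)
\]
for some $\alpha,\beta,\gamma$, where $I$ and $J$ are the identity and all-ones matrices. It is then of \emph{type II} if $\alpha=\beta$ and each vertex has exactly one out-neighbour in every part other than its own.

We prove the following theorem, which is \cite[Theorem 1.1]{YLW} with commutativity moved from the hypothesis to the conclusion.

\begin{thm}\label{main}
A digraph is weakly distance-regular, locally semicomplete and not semicomplete if and only if it is isomorphic to one of the following, where $m\geq1$ and $i\in\{1,2\}$:
\begin{enumerate}
\item\label{main-1} $\Lambda\circ K_m$, where $\Lambda$ is a doubly regular $(r,2)$-team tournament of type II with $4\mid r$;
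\item\label{main-2} $\Cay(\Z_{il},\{1,i\})\circ K_m$, where $l\geq5-i$;
\item\label{main-3} $\Cay(\Z_{iq},\{1,i\})\circ(\Sigma_x)_{x\in\Z_{iq}}$, where $q\geq4$ and the $\Sigma_x$ are semicomplete weakly distance-regular digraphs of diameter $2$, all with the same types and intersection numbers.
\end{enumerate}
All of these digraphs are commutative.
\end{thm}

The proof in \cite{YLW} divides the types of arcs into pure and mixed ones, and analyses them through identities between intersection numbers. We avoid this analysis. After identifying vertices with the same set $N[x]$, we find for each vertex $x$ a vertex $x^*$ with $N^-(x^*)=N^+(x)$. This leaves room for only two types of arcs, so the tournament on $N^+(x)$ has at most two different out-degrees. Valency at most $2$ then gives the Cayley digraphs, and larger valency gives the team tournaments. No structure theorem for locally semicomplete digraphs or for team tournaments is used.

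Several ingredients have earlier sources. Identifying vertices with equal closed neighbourhoods is a standard device for local tournaments; see Huang \cite{Hu}. The argument closest to ours is J{\o}rgensen's determination of the normally regular digraphs with $\mu=0$ \cite[Section 4.1]{Jo}. In its oriented case the tournament on $N^+(x)$ is regular, and its strong connectivity is used to find $x^*$. Lemma \ref{star} extends that step to an arbitrary tournament, and the count giving $4\mid r$ is J{\o}rgensen's. The routine facts on semicomplete digraphs, quotients and products have counterparts in \cite{WS}, \cite[Proposition 3.5]{YZW} and \cite[Lemmas 2.4, 6.1 and 6.3]{YLW}. We prove all that we use.

Section 2 collects some elementary facts. Section 3 treats the case where the sets $N[x]$ are distinct, and Section 4 reduces the problem to that case. The proof of Theorem \ref{main} is completed in Section 5.

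\section{Preliminaries}

Local semicompleteness will be used in the following form:
\begin{equation}\label{ls}
\text{if $u$ and $v$ have a common in- or out-neighbour, then $u\in N[v]$.}
\end{equation}
For vertices $x$ and $y$, put $\lambda(x,y)=|N^+(x)\cap N^+(y)|$.

\begin{lemma}\label{basic}
In a weakly distance-regular digraph $\Gamma$:
\begin{enumerate}
\item\label{basic-1} for each type $\wz h$, the number $k_{\wz h}$ of vertices $y$ with $\wz\partial(x,y)=\wz h$ is positive and independent of $x$;
\item\label{basic-2} $\lambda(x,y)$ and $|N[x]\cap N[y]|$ depend only on the type of $(x,y)$;
\item\label{basic-3} $\Gamma$ is regular, and $|N[x]|$ is independent of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $k_{(a,b)}=p^{(0,0)}_{(a,b),(b,a)}(\Gamma)$, which gives \ref{basic-1}. Whether $z$ lies in $N^+(x)$, $N^-(x)$ or $N[x]$ is determined by the type of $(x,z)$. Hence the numbers in \ref{basic-2} are sums of intersection numbers, and $|N^+(x)|$, $|N^-(x)|$, $|N[x]|$ are sums of numbers $k_{\wz h}$. Counting arcs shows that $|N^+(x)|=|N^-(x)|$.
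\end{proof}

\begin{lemma}\label{diam}
A semicomplete digraph with constant out-degree is strongly connected, and its types lie in $\{(0,0),(1,1),(1,2),(2,1)\}$.
\end{lemma}

\begin{proof}
If there were no path of length at most $2$ from $y$ to $x$, then $N^+(x)$ would contain $\{y\}\cup N^+(y)$, so $x$ would have larger out-degree than $y$.
\end{proof}

\begin{lemma}\label{product}
Let $\Gamma=\Delta\circ(\Sigma_x)_{x\in V(\Delta)}$, where $\Delta$ is strongly connected and each $\Sigma_x$ is semicomplete with constant out-degree.
\begin{enumerate}
\item\label{product-1} $\Gamma$ is strongly connected. The type of $((x,u),(y,v))$ is that of $(x,y)$ in $\Delta$ if $x\neq y$, and that of $(u,v)$ in $\Sigma_x$ if $x=y$.
\item\label{product-2} $\Gamma$ is semicomplete (resp.\ locally semicomplete) if and only if $\Delta$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $x\neq y$, project paths from $\Gamma$ to $\Delta$ and lift paths from $\Delta$ to $\Gamma$. For $x=y$, note that the copy of $\Sigma_x$ in $\Gamma$ is induced and has diameter at most $2$ by Lemma \ref{diam}.

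(ii) Both properties pass to $\Delta$, which is isomorphic to an induced subdigraph of $\Gamma$. Conversely, a set of vertices of $\Gamma$ induces a semicomplete digraph whenever its projection to $\Delta$ does. Apply this to $V(\Gamma)$, and to $N^{\pm}((x,u))$, which projects into $\{x\}\cup N^{\pm}(x)$.
\end{proof}

\section{Reduced digraphs}

Call a digraph \emph{reduced} if it is oriented and $N[x]\neq N[y]$ whenever $x\neq y$. Throughout this section, $\Gamma$ is a reduced weakly distance-regular digraph of valency $k$ that is locally semicomplete but not semicomplete. Our aim is to determine $\Gamma$.

\begin{prop}\label{reduced}
If $k\leq2$, then $\Gamma\simeq\Cay(\Z_{kl},\{1,k\})$ with $l\geq5-k$. If $k\geq3$, then $\Gamma$ is a doubly regular $(k+1,2)$-team tournament of type II, and $4\mid k+1$.
\end{prop}

Three lemmas prepare the proof. Let $T_x$ be the tournament induced on $N^+(x)$. For an arc $(x,y)$, the out-degree of $y$ in $T_x$ is $\lambda(x,y)$, and we put $D_x(y)=N[y]\setminus N[x]$.

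\begin{lemma}\label{star}
Let $x$ be a vertex.
\begin{enumerate}
\item\label{star-1} If $y\to y'$ in $T_x$, then $D_x(y)\subseteq D_x(y')$.
\item\label{star-2} There is a vertex $x^*\notin N[x]$ with $N^-(x^*)=N^+(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\to y$. By \eqref{ls} we have $\{y\}\cup N^-(y)\subseteq N[x]$, so $D_x(y)\subseteq N^+(y)$. If $y\to y'$, then $N^+(y)\subseteq N[y']$ by \eqref{ls}, and \ref{star-1} follows.

As $T_x$ is a tournament, the sets $D_x(y)$ with $y\in N^+(x)$ therefore form a chain. They are nonempty, because $N[x]$ and $N[y]$ are distinct sets of equal size. Choose $x^*$ in the smallest one. Then $x^*\notin N[x]$ and $y\to x^*$ for all $y\in N^+(x)$. Since $|N^-(x^*)|=|N^+(x)|$, this proves \ref{star-2}.
\end{proof}

Fix such a vertex $x^*$ for each $x$. Thus
\begin{equation}\label{turn}
x\to y\iff y\to x^*.
\end{equation}

\begin{lemma}\label{two}
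Every arc $(x,y)$ satisfies
\begin{gather}
N^+(y)\subseteq N^+(x)\cup\{x^*\}\cup N^+(x^*),\label{step}\\
\lambda(x,y)+\lambda(y,x^*)=k-1.\label{sum}
\end{gather}
Moreover, $\lambda$ takes at most two values on the arcs of $\Gamma$.
\end{lemma}

\begin{proof}
Since $y\to x^*$, we get $N^+(y)\subseteq N[x^*]$ from \eqref{ls}, and this is \eqref{step}. The union in \eqref{step} is disjoint because $\Gamma$ is oriented. Counting the out-neighbours of $y$ in its three parts gives \eqref{sum}.

Let $w$ be the first vertex outside $N^+(x)$ on a shortest path from $y$ to $x$. By \eqref{step}, applied to the vertex preceding $w$, either $w=x^*$ or $x^*\to w$. Hence
\[
\partial(x^*,x)\leq1+\partial(w,x)\leq\partial(y,x)\leq1+\partial(x^*,x).
\]
So the arcs leaving $x$ have at most two types. The last assertion now follows from Lemma \ref{basic} \ref{basic-1} and \ref{basic-2}.
\end{proof}

\begin{lemma}\label{antipode}
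Let $k\geq3$. Then $\lambda$ is positive on arcs. For every vertex $x$ we have $N^+(x^*)=N^-(x)$, and $x^*$ is the only vertex outside $N[x]$.
\end{lemma}

\begin{proof}
If $\lambda$ took one of the values $0$ and $k-1$ on arcs, then by Lemma \ref{two} it would take both, and no others. But $T_x$ has at most one vertex of out-degree $0$ and at most one of out-degree $k-1$, whereas $k\geq3$. So $0<\lambda(x,y)<k-1$ for every arc $(x,y)$.

Let $x\to y$. We have just seen that $y$ has an in-neighbour and an out-neighbour in $T_x$. If $y$ were on no directed triangle of $T_x$, then within $T_x$ every in-neighbour of $y$ would have an arc to every out-neighbour of $y$. The former would then have larger out-degree in $T_x$ than $y$, and the latter smaller. This gives three values of $\lambda$, contrary to Lemma \ref{two}.

Hence $T_x$ contains a triangle $y\to y'\to y''\to y$, and $D_x(y)=D_x(y')$ by Lemma \ref{star} \ref{star-1}. Now $y^*\in N[y']$ by \eqref{turn}, while $y^*\notin N[y]$. The equality $D_x(y)=D_x(y')$ therefore forces $y^*\in N[x]$. Since $\{x\}\cup N^+(x)\subseteq N[y]$, it follows that $y^*\to x$. We have shown that $N^-(y)\subseteq N^+(y^*)$ for every vertex $y$, and regularity gives equality.

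Consequently the set $U=N[x]\cup\{x^*\}$ contains the out-neighbours of $x$ and of $x^*$. It contains those of each vertex of $N^+(x)$ by \eqref{step}, and those of each vertex of $N^-(x)$ by \eqref{ls}. As $\Gamma$ is strongly connected, $U=V(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduced}]
If $k=1$, then $\Gamma$ is a directed cycle, of length at least $4$ because it is not semicomplete. Two cases remain.

\textbf{Case 1.} $k=2$.

For each $x$, write $N^+(x)=\{\tau(x),y\}$ with $\tau(x)\to y$. By \eqref{turn}, we have $N^+(\tau(x))=\{y,x^*\}$ and $y\to x^*$, so $y=\tau^2(x)$. Thus $N^+(x)=\{\tau(x),\tau^2(x)\}$ for all $x$. By strong connectivity, $\tau$ permutes the vertices in a single cycle. Hence $\Gamma\simeq\Cay(\Z_n,\{1,2\})$, and $n\geq6$ since $\Gamma$ is not semicomplete. As $\lambda(0,1)=1$ and $\lambda(0,2)=0$, the arcs $(0,1)$ and $(0,2)$ have different types. This says that $\lceil(n-1)/2\rceil\neq\lceil(n-2)/2\rceil$, so $n$ is even.

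\textbf{Case 2.} $k\geq3$.

By Lemma \ref{antipode}, we have $x^{**}=x$, and $\Gamma$ is a $(k+1,2)$-team tournament with parts $\{x,x^*\}$. For an arc $(x,y)$, the set $N^+(y)\cap N^-(x)$ has $\lambda(y,x^*)>0$ elements. So all arcs have type $(1,2)$, and $\lambda$ takes a single value $\alpha$ on arcs. By \eqref{sum}, $k=2\alpha+1$.

Let $A$ be the adjacency matrix of $\Gamma$. Then $P=J-I-A-A^t$ is the permutation matrix of $x\mapsto x^*$, and \eqref{turn} says that $A^t=AP$. Since $\lambda(x,x^*)=0$ by \eqref{ls}, we have $AA^t=kI+\alpha(A+A^t)$. Multiplying on the right by $P$ gives
\[
A^2=kP+\alpha(A+A^t).
\]
By \eqref{turn}, each $y\notin\{x,x^*\}$ has exactly one out-neighbour in $\{x,x^*\}$. Thus $\Gamma$ is doubly regular of type II.

Finally, take an arc $y\to y'$ of $T_x$. Within $T_x$, let $y$ and $y'$ have $a$ common out-neighbours and $b$ common in-neighbours, and let $c$ vertices $w$ satisfy $y\to w\to y'$. In $T_x$, the out-degree of $y$ is $1+a+c=\alpha$ and the in-degree of $y'$ is $1+b+c=k-1-\alpha=\alpha$, so $a=b$. The vertices outside $T_x$ are $x$, $x^*$ and the $w^*$ with $w$ in $T_x$. By \eqref{turn}, the common out-neighbours of $y$ and $y'$ among them are $x^*$ and the $b$ vertices $w^*$ with $w\to y$ and $w\to y'$. Hence $\alpha=\lambda(y,y')=2a+1$, and $k+1=4(a+1)$.
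\end{proof}

\section{Subdigraphs and the quotient}

Throughout this section, $\Gamma$ is a weakly distance-regular digraph that is locally semicomplete but not semicomplete. Call $x$ and $y$ \emph{twins} if $N[x]=N[y]$. This is an equivalence relation, and each class $X$ induces a semicomplete subdigraph $\Sigma_X$.

\begin{prop}\label{quotient}
We have $\Gamma\simeq\Delta\circ(\Sigma_X)_{X\in V(\Delta)}$ for a digraph $\Delta$ on the set of twin classes. Moreover:
\begin{enumerate}
\item\label{quotient-1} the $\Sigma_X$ are weakly distance-regular, with the same order, types and intersection numbers;
\item\label{quotient-2} $\Delta$ is reduced, weakly distance-regular, locally semicomplete and not semicomplete;
\item\label{quotient-3} $\wz\partial(\Delta)\cap\wz\partial(\Sigma_X)=\{(0,0)\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x\to y$, where $x$ and $y$ are not twins. As $|N[x]|=|N[y]|$, there is $u\in N[x]\setminus N[y]$, and \eqref{ls} forces $u\to x$. Let $y'$ be a twin of $y$, possibly $y$ itself. Since $u\notin N[y']$, we have $y'\not\to x$ by \eqref{ls}. Since $x\in N[y']$, it follows that $x\to y'$. The same argument with all arcs reversed, applied to $x\to y'$, gives $x'\to y'$ and $y'\not\to x'$ for every twin $x'$ of $x$.

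Therefore $\Gamma\simeq\Delta\circ(\Sigma_X)_{X\in V(\Delta)}$, where $\Delta$ is oriented and strongly connected. For $x\in X$, the set $N[x]$ is the union of the classes in $N[X]$, so $\Delta$ is reduced.

Vertices $x$ and $y$ are twins exactly when $|N[x]\cap N[y]|=|N[x]|$. By Lemma \ref{basic}, there is thus a set $E$ of types such that $x$ and $y$ are twins exactly when $\wz\partial(x,y)\in E$. So every class has size $m=\sum_{\wz h\in E}k_{\wz h}$, and every $\Sigma_X$ has constant out-degree. Lemma \ref{product} now shows that $\Delta$ is locally semicomplete and not semicomplete, that $\wz\partial(\Sigma_X)=E$, and that \ref{quotient-3} holds.

It remains to count, using Lemma \ref{product} \ref{product-1}. For a pair of type $\wz h$ in $X$ and for $\wz i,\wz j\in E$, all the vertices counted by $p^{\wz h}_{\wz i,\wz j}(\Gamma)$ lie in $X$. This proves \ref{quotient-1}. Now let $(X,Y)$ have type $\wz h$ in $\Delta$, and choose $x\in X$ and $y\in Y$, with $x=y$ if $X=Y$. Then $(x,y)$ has type $\wz h$. For $\wz i,\wz j\in\wz\partial(\Delta)\setminus\{(0,0)\}$, the vertices $z$ with $\wz\partial(x,z)=\wz i$ and $\wz\partial(z,y)=\wz j$ form the union of the classes $Z$ with $\wz\partial(X,Z)=\wz i$ and $\wz\partial(Z,Y)=\wz j$. So there are $p^{\wz h}_{\wz i,\wz j}(\Gamma)/m$ such classes. If one of $\wz i,\wz j$ is $(0,0)$, there is one such class when the other equals $\wz h$, and none otherwise. This completes \ref{quotient-2}.
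\end{proof}

\section{Proof of Theorem \ref{main}}

We first check that the listed digraphs have the stated properties. For a strongly connected digraph $\Gamma$, let $A_{\wz h}(\Gamma)$ be the $(0,1)$-matrix recording the pairs of type $\wz h$, and let $\mathcal A(\Gamma)$ be the complex span of these matrices. By definition, $\Gamma$ is weakly distance-regular exactly when $\mathcal A(\Gamma)$ is closed under multiplication. The intersection numbers are then the structure constants, so $\Gamma$ is commutative exactly when this algebra is.

\begin{lemma}\label{examples}
Each digraph listed in Theorem \ref{main} is weakly distance-regular, commutative, locally semicomplete and not semicomplete.
\end{lemma}

\begin{proof}
Write the digraph as $\Gamma=\Delta\circ(\Sigma_x)_{x\in V(\Delta)}$, with $\Sigma_x=K_m$ in cases \ref{main-1} and \ref{main-2}. We begin by showing that $\Delta$ has the four properties.

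Let $\Delta=\Cay(\Z_{il},\{1,i\})$ with $l\geq5-i$. It is clearly locally semicomplete, and $i+1\notin N[0]$. For $0<j<il$,
\begin{equation}\label{cayley}
\wz\partial(x,x+j)=(\lceil j/i\rceil,\ l-\lfloor j/i\rfloor).
\end{equation}
As $i\leq2$, this type determines $j$. So $\mathcal A(\Delta)$ is spanned by the powers of one permutation matrix, and is a commutative algebra.

Let $\Delta=\Lambda$, with adjacency matrix $A$ and valency $k=r-1\geq3$, and let $P=J-I-A-A^t$ be the permutation matrix exchanging the two vertices of each part. A vertex has one out-neighbour and one in-neighbour in every other part. So $\Lambda$ is locally semicomplete, though not semicomplete, and $AP=A^t$. Transposing gives $PA^t=A$, that is, $PA=A^t$. From $A^2=\alpha(A+A^t)+\gamma P$ we get $AA^t=\alpha(A+A^t)+\gamma I$. The diagonal and the row sums give $\gamma=k>0$ and $\alpha=(k-1)/2>0$. Hence $I,A,AP,P$ are the matrices of the types $(0,0),(1,2),(2,1),(2,2)$. Their span is a commutative algebra, because it contains $A^2$, while $P^2=I$ and $AP=PA$.

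Next, each algebra $\mathcal A(\Sigma_x)$ is commutative. Indeed, it is closed under conjugate transposition, so it is a direct sum of full matrix algebras. It has the one-dimensional ideal $\mathbb CJ$, and its dimension is at most $4$ by Lemma \ref{diam}. Thus every summand has dimension $1$.

The $\Sigma_x$ have the same numbers $k_{\wz h}$, and hence the same order $m$. For each of their types $\wz h$, let $S_{\wz h}$ be the block diagonal matrix with blocks $A_{\wz h}(\Sigma_x)$. As the $\Sigma_x$ have the same intersection numbers, the $S_{\wz h}$ span a commutative algebra $\mathcal S$, which contains $I\otimes J_m$. The space $\mathcal B=\mathcal A(\Delta)\otimes J_m$ is a commutative algebra too.

The only type common to $\Delta$ and $\Sigma_x$ is $(0,0)$. Indeed, $(1,1)$ is never a type of $\Delta$, and in case \ref{main-3} neither is $(1,2)$ or $(2,1)$, by \eqref{cayley} with $l=q\geq4$. So Lemma \ref{product} \ref{product-1} gives $\mathcal A(\Gamma)=\mathcal S+\mathcal B$. All row and column sums of $S_{\wz h}$ equal $k_{\wz h}$, so $S_{\wz h}B=BS_{\wz h}=k_{\wz h}B$ for $B\in\mathcal B$. Therefore $\mathcal A(\Gamma)$ is a commutative algebra. The other two properties follow from Lemma \ref{product} \ref{product-2}.
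\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{examples} gives the sufficiency and the last assertion. Conversely, let $\Gamma$ be weakly distance-regular, locally semicomplete and not semicomplete, and write $\Gamma\simeq\Delta\circ(\Sigma_X)_{X\in V(\Delta)}$ as in Proposition \ref{quotient}. By Proposition \ref{reduced}, either $\Delta$ is a team tournament $\Lambda$ as in \ref{main-1}, or $\Delta\simeq\Cay(\Z_{il},\{1,i\})$ with $i\in\{1,2\}$ and $l\geq5-i$.

If the $\Sigma_X$ are complete, then $\Gamma$ is as in \ref{main-1} or \ref{main-2}. Otherwise, by Lemma \ref{diam}, they have diameter $2$ and contain arcs of type $(1,2)$. By Proposition \ref{quotient} \ref{quotient-3}, $\Delta$ then has no arc of this type. This excludes $\Lambda$ and $\Cay(\Z_6,\{1,2\})$, so $\Gamma$ is as in \ref{main-3} with $q=l\geq4$.
\end{proof}

\end{document}
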